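\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathrm{D}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hs}{\mathcal{H}}
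\newcommand{\Hp}{{}^{\mathrm{p}}\mathrm{H}}
\newcommand{\tp}{{}^{\mathrm{p}}\tau}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Yf}{\mathfrak{Y}}
\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rat}{\mathrm{rat}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Weight structures for mixed Hodge modules\\ on arbitrary algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tubach extended mixed Hodge modules to algebraic stacks, and obtained a weight structure when the stabilisers are affine. We remove this hypothesis. On any algebraic stack, the lower bounds and the upper bounds on weights each define a weight structure. In finite type the two have the same heart, and its indecomposable objects are Ng\^o strings. This gives a decomposition theorem, and bounded weight structures, for arbitrary stabilisers. A bounded weight structure compatible with Tate twists exists only when the stabilisers are affine.
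\end{abstract}
\tableofcontents

\subsection*{Introduction}
Let $f\colon Y\to X$ be a proper morphism of complex varieties, with $Y$ smooth. In M.~Saito's theory \cite{Sai} the complex $f_*\Q$ is pure. It splits into shifted simple Hodge modules because every morphism from a complex of weights $\le0$ to a complex of weights $\ge1$ vanishes. In the language of Bondarko \cite{Bon}, the weights form a \emph{weight structure}.

For an algebraic stack $\Xf$, Tubach \cite{Tub} constructs a category $\D(\Xf):=\D^b_{\mathrm H,c}(\Xf)$ of mixed Hodge complexes, with subcategories $\D_{\le w}$ and $\D_{\ge w}$ of objects of punctual weights $\le w$ and $\ge w$. The last assertion of his main theorem is that $(\D_{\le0},\D_{\ge0})$ is a weight structure if $\Xf$ is of finite type \emph{with affine stabilisers}. This pair fails to be a weight structure in general. In Drinfeld's example \cite{Sun}, $E$ is an elliptic curve and the pushforward of $\Q$ along $\Spec\C\to\B E$ is pure but does not split. Our first result is that each half of the pair still belongs to a weight structure, on the same category and with no condition on stabilisers.

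\begin{thm*}[Theorem \ref{main}]
Let $\Xf$ be a quasi-separated algebraic stack locally of finite type over $\C$. Then $\D(\Xf)$ has a unique weight structure $\ww_!$ with non-negative part $\D_{\ge0}$, and a unique weight structure $\ww_*$ with non-positive part $\D_{\le0}$. They are Verdier dual and invariant under $(1)[2]$. For both of them, and for $f$ representable of finite type, $f^*$ and $f_!$ preserve the non-positive part while $f_*$ and $f^!$ preserve the non-negative part.
\end{thm*}

In Tubach's setting both are equal to his weight structure. In general they differ, but their hearts agree. To describe this heart, let $S=\IC_\Zf(\LL)$ be a simple Hodge module with support $\Zf$. Over a dense open substack of $\Zf$, the connected stabilisers have maximal abelian variety quotients $A_x$ of constant dimension, and the groups $\HH_1(A_x,\Q)$ form a variation of Hodge structure $\VV$.

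\begin{thm*}[Theorem \ref{strings} and Corollary \ref{decomp}]
Let $\Xf$ be of finite type. Then $\ww_!$ and $\ww_*$ have the same heart. Its indecomposable objects correspond bijectively to the simple Hodge modules, and the object $N(S)$ attached to $S=\IC_\Zf(\LL)$ of weight $w$ satisfies
\[\Hp^{w-k}(N(S))\simeq\IC_\Zf(\LL\otimes\Lambda^k\VV)\qquad\text{for all }k.\]
If $f\colon\Yf\to\Xf$ is proper and representable and $\Yf$ has affine stabilisers, the pushforward of any pure complex of weight $0$ is a finite direct sum of objects $N(S)$.
\end{thm*}

We call $N(S)$ a \emph{Ng\^o string}, borrowing the name used in \cite{dCRS} for the summands in Ng\^o's support theorem \cite{Ngo}. Drinfeld's complex is a single string. One would also like a \emph{bounded} weight structure, and our last theorem says how far this is possible.

\begin{thm*}[Theorems \ref{bounded} and \ref{sharp}]
For every $\Xf$ of finite type, $\D(\Xf)$ has a bounded weight structure whose heart consists of pure objects of weight $0$ and contains all Ng\^o strings. On the other hand, $\D(\Xf)$ has a bounded weight structure invariant under $(1)[2]$ if and only if $\Xf$ has affine stabilisers.
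\end{thm*}

The range of the first theorem is also optimal: it fails for the $2$-stack $\B^2\Gm$ (Proposition \ref{higher}).

The first theorem is proved on gerbes and then glued by Bondarko's method. The second needs a geometric input, Proposition \ref{key}, which spreads the abelian part of one stabiliser over an \'etale neighbourhood. We use it in a way inspired by Ng\^o's freeness argument. The idea of replacing Ng\^o's polarisation by Chern classes comes from Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF}. The bounded weight structures are obtained by truncating strings, which adapts Yamaura's construction of tilting objects for graded self-injective algebras \cite{Yam}.

\subsubsection*{Organisation of the paper}
Section \ref{secRec} collects what we need about Hodge modules, weight structures and stabilisers. We construct $\ww_!$ and $\ww_*$ in Section \ref{secTwo} and compute their heart in Section \ref{secHeart}. Section \ref{secBounded} treats boundedness and optimality, and ends with a discussion of earlier work.

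\subsection{Recollections on weights and stabilisers}\label{secRec}
Unless we say otherwise, a \emph{stack} is a quasi-separated algebraic $1$-stack of finite type over $\C$. Points are $\C$-points, ``representable'' means representable by algebraic spaces, and (co)homology has rational coefficients.

\subsubsection{Mixed Hodge modules}
We use the formalism of \cite[Section 3]{Tub}. The stable $\infty$-category $\D(\Xf)$ is obtained from $\D^b(\mathrm{MHM}(-))$ by descent. These categories are preserved by $\otimes$, $\sHom$, Verdier duality $\DD$, $f^*$ and $f^!$, and by $f_!$ and $f_*$ for $f$ representable. For general $f$, the complexes $f_!K$ and $f_*K$ have constructible cohomology and are bounded above and below respectively. Base change, the projection formula and localisation hold, and the functor $\rat$ to complexes of $\Q$-sheaves commutes with these operations.

We write $\Gamma_c$ and $\Gamma$ for the pushforwards to a point. If $f$ is smooth of relative dimension $d$, then $f_\sharp=f_!(d)[2d]$ is left adjoint to $f^*$. The symbols $\Hp^n$ and $\tp$ refer to the perverse t-structure, and $\Hs^n$ and $\tau$ to the standard one. On lisse complexes over a smooth connected stack the two agree up to a shift. Bounded complexes over a point are the sums of their shifted cohomology groups.

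Objects of the perverse heart are called Hodge modules. They have finite length and a weight filtration. We normalise weights so that $M$ has weight $w$ if $\pi^*M[d]$ has weight $w+d$, for $\pi$ an atlas of relative dimension $d$. A complex $K$, bounded or not, has weights $\le w$ (resp.\ $\ge w$) if each $\Hp^n(K)$ has weights $\le w+n$ (resp.\ $\ge w+n$). The resulting subcategories $\D_{\le w}$ and $\D_{\ge w}$ of $\D(\Xf)$ are closed under extensions and retracts. Each is generated under extensions by the pure objects it contains. We shall use the following facts, from \cite[Section 4]{Sai} and \cite[Section 3.3]{Tub}.
\begin{enumerate}
\item[(W1)] Duality exchanges $\D_{\le w}$ and $\D_{\ge-w}$, and $\D_{\le w}\otimes\D_{\le w'}\subset\D_{\le w+w'}$. Every $f^*$ preserves $\D_{\le w}$, and so does $f_!$ for $f$ representable. Smooth pullbacks preserve both bounds, and smooth surjective pullbacks detect them.
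\item[(W2)] An object has weights $\le w$ if and only if all its stalks do. For lisse objects on a smooth stack the same holds for weights $\ge w$.
\item[(W3)] If $\Xf$ has affine stabilisers, then $(\D_{\le0},\D_{\ge0})$ is a bounded weight structure and $\Gamma(\Xf,-)$ preserves weights $\ge w$.
\end{enumerate}

The category $\D(\Xf)$ is idempotent complete. The endomorphisms of an object that vanish on perverse cohomology form a nilpotent ideal, and the quotient algebra is finite dimensional over $\Q$. Hence every object is a finite sum of indecomposable ones, unique up to isomorphism and order. An endomorphism of an indecomposable object is invertible or nilpotent.

\subsubsection{Weight structures}
A weight structure on a triangulated category $\mathcal C$ is a pair of retract-closed classes $(\mathcal C_{\le0},\mathcal C_{\ge0})$ with the following properties, where $\mathcal C_{\le n}=\mathcal C_{\le0}[n]$ and $\mathcal C_{\ge n}=\mathcal C_{\ge0}[n]$. First,
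\[\mathcal C_{\le-1}\subset\mathcal C_{\le0},\qquad\mathcal C_{\ge1}\subset\mathcal C_{\ge0},\qquad\Hom(\mathcal C_{\le0},\mathcal C_{\ge1})=0.\]
Second, each $K$ has a \emph{weight decomposition}, that is a triangle $K_-\to K\to K_+$ with $K_-\in\mathcal C_{\le0}$ and $K_+\in\mathcal C_{\ge1}$. Either class determines the other by orthogonality. The \emph{heart} is $\mathcal C_{\le0}\cap\mathcal C_{\ge0}$. The weight structure is \emph{bounded} if each object lies in some $\mathcal C_{\ge m}\cap\mathcal C_{\le n}$. We need two results \cite[Theorem 2.1.1 and Corollary 2.1.2]{BS}.
\begin{enumerate}
\item[(B1)] If two classes closed under extensions and retracts satisfy the displayed conditions, then the objects having a weight decomposition are closed under extensions.
\item[(B2)] Let $\mathcal B$ be an additive subcategory generating $\mathcal C$ as a thick subcategory, with $\Hom(\mathcal B,\mathcal B[n])=0$ for $n\ge1$. Then the retracts of objects of $\mathcal B$ form the heart of a bounded weight structure. Its two halves are generated under extensions by the non-positive and the non-negative shifts of the heart.
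\end{enumerate}

\subsubsection{Stabilisers}
For a point $x$ of $\Xf$, let $G_x$ be the \emph{neutral component} of its stabiliser. By Chevalley's theorem it is an extension of an abelian variety $A_x$ by a connected affine group $L_x$. We have representable morphisms
\[\iota_x\colon\B G_x\to\Xf,\qquad a\colon\B L_x\to\B G_x,\qquad u\colon\Spec\C\to\B G_x,\]
and $a$ is smooth and proper with fibre $A_x$.

As $G_x$ is connected, the objects of the standard heart on $\B G_x$ are constant, in the Hodge setting as well as for $\Q$-sheaves. For a complex $K$ on $\B G_x$, the descent datum makes the stalk cohomology $\HH^*(K_x)$ a graded module over the Hopf algebra $\HH_*(G_x)$. This structure is functorial in $\rat(K)$ and compatible with tensor products. On the (co)homology of a space with a $G_x$-action it is induced by that action.

By the theorems of Hopf and Borel, $\HH^2(G_x)=\Lambda^2\HH^1(G_x)$ and $\HH^*(\B G_x)$ is a polynomial algebra. The group $\HH^1(G_x)$ has weights $1$ and $2$, and $W_1\HH^1(G_x)=\HH^1(A_x)$. The map $\HH_*(G_x)\to\HH_*(A_x)=\Lambda\HH_1(A_x)$ is surjective.

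\begin{defi}
A smooth connected stack $\Uf$ is \emph{elementary} if there is a representable finite \'etale surjection $b\colon\B_ZG\to\Uf$ of the following kind. The base $Z$ is a smooth connected variety. The $Z$-group scheme $G$ is an extension of an abelian scheme by a smooth affine group scheme $L$ with connected fibres, and the groups $\HH_1(G_z)$ form a local system. We then write $q\colon\B_ZL\to\Uf$ for the induced morphism.
\end{defi}

The morphism $q$ is representable, smooth, proper and surjective, and its source has affine stabilisers. If $x=b(z)$ then $G_x=G_z$, and $q^{-1}(x)$ is a disjoint union of copies of the $G_x$-space $A_x$. Non-empty open substacks of $\Uf$ are again elementary.

\begin{lem}\label{elem}
Every non-empty reduced stack has a non-empty elementary open substack.
\end{lem}
\begin{proof}
By \cite[Tag 06RC]{Stacks} we may shrink the stack to a gerbe over a smooth connected variety $U$. The gerbe has a section over a finite extension $k$ of $\C(U)$, and the automorphism group of this section is an algebraic group over $k$. Spread out the extension, the section, the neutral component of the group and its Chevalley decomposition. After shrinking $U$ this gives $Z$, $G$, $L$ and $b$ as required.
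\end{proof}

\subsection{The two weight structures}\label{secTwo}
\subsubsection{Construction}
In Definition \ref{defPI}, Lemma \ref{formal} and Theorem \ref{main}, stacks need only be locally of finite type. The objects of $\D(\Xf)$ are then bounded on each quasi-compact open substack.

\begin{defi}\label{defPI}
We set
\[\PP_{\le w}=\{K\in\D(\Xf)\mid\Hom(K,\D_{\ge w+1})=0\},\qquad
\II_{\ge w}=\{K\in\D(\Xf)\mid\Hom(\D_{\le w-1},K)=0\}.\]
\end{defi}
These classes are closed under extensions and retracts, and $\II_{\ge w}=\DD(\PP_{\le-w})$.

\begin{lem}\label{formal}
If $f$ is representable of finite type, then $f^*$ and $f_!$ preserve $\PP_{\le w}$. Moreover $\PP_{\le w}\otimes\D_{\le w'}\subset\PP_{\le w+w'}$. Finally $\PP_{\le w}\subset\D_{\le w}$, with equality on stacks of finite type with affine stabilisers.
\end{lem}
\begin{proof}
The first two claims follow by adjunction from the duals of the statements in (W1). The equality follows from (W3). The inclusion follows from the equality by pulling back to affine schemes smooth over $\Xf$.
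\end{proof}

\begin{lem}\label{decelem}
On an elementary stack, every $K$ fits in a triangle $K_-\to K\to K_+$ with $K_-\in\PP_{\le0}$ and $K_+\in\D_{\ge1}$.
\end{lem}
\begin{proof}
We treat $K\in\D_{\ge w}$ by descending induction on $w$, the case $w=1$ being trivial. By (B1) we may assume that $K$ is pure of weight $w\le0$. Consider the triangle
\[q_\sharp q^*K\to K\to K'.\]
The first term lies in $\PP_{\le w}\subset\PP_{\le0}$ by Lemma \ref{formal}. It is also pure of weight $w$, because $q$ is smooth and proper. After applying $q^*$ the first map has a section, so $q^*K'[-1]$ is a summand of $q^*q_\sharp q^*K$. Thus $K'$ is pure of weight $w+1$, and we conclude by induction and (B1).
\end{proof}

\begin{thm}\label{main}
Let $\Xf$ be a quasi-separated algebraic stack locally of finite type over $\C$. Then
\[\ww_!=(\PP_{\le0},\D_{\ge0})\qquad\text{and}\qquad\ww_*=(\D_{\le0},\II_{\ge0})\]
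are Verdier dual weight structures on $\D(\Xf)$, invariant under $(1)[2]$. For $f$ representable of finite type, $f^*$ and $f_!$ preserve their non-positive parts, and $f_*$ and $f^!$ preserve their non-negative parts.
\end{thm}
\begin{proof}
By Lemma \ref{formal} and duality, it is enough to find a $\ww_!$-decomposition of a given object $K$. Lemma \ref{elem} gives a well-ordered increasing chain of open substacks $\Uf_\alpha$, from $\emptyset$ to $\Xf$ and continuous at limit ordinals, such that each $\Zf_\alpha=(\Uf_{\alpha+1}\setminus\Uf_\alpha)_{\mathrm{red}}$ is elementary. The chain is finite if $\Xf$ is of finite type. We construct compatible fibre sequences
\[K^\alpha_-\to K|_{\Uf_\alpha}\to K^\alpha_+\]
such that $K^\alpha_+\in\D_{\ge1}$ and the $*$-restriction of $K^\alpha_-$ to $\Zf_\beta$ lies in $\PP_{\le0}$ for all $\beta<\alpha$. At limit ordinals they glue by Zariski descent.

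For the successor step, which follows \cite[Section 8.2]{Bon}, let $j$ and $i$ be the inclusions of $\Uf_\alpha$ and $\Zf_\alpha$ in $\Uf_{\alpha+1}$. Let $K'$ be the cone of $j_!K^\alpha_-\to K|_{\Uf_{\alpha+1}}$. Choose a triangle $T_-\to i^!K'\to T_+$ as in Lemma \ref{decelem}, and let $K^{\alpha+1}_+$ be the cone of $i_*T_-\to K'$. Then $j^*K^{\alpha+1}_+=K^\alpha_+$ and $i^!K^{\alpha+1}_+=T_+$, so $K_+^{\alpha+1}\in\D_{\ge1}$ by localisation. The fibre $K_-^{\alpha+1}$ of $K|_{\Uf_{\alpha+1}}\to K_+^{\alpha+1}$ satisfies $j^*K_-^{\alpha+1}=K_-^\alpha$ and $i^*K_-^{\alpha+1}=T_-$.

We obtain $K_-\to K\to K_+$ on $\Xf$, and it remains to check that any map $\phi\colon K_-\to T$ with $T\in\D_{\ge1}$ is zero. The obstruction to extending a null-homotopy of $\phi$ from $\Uf_\alpha$ to $\Uf_{\alpha+1}$ lies in $\Hom(i^*K_-,i^!T)$, which vanishes. Compatible null-homotopies glue at limit ordinals, so $\phi=0$.
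\end{proof}

\subsubsection{A pointwise criterion}
We return to stacks of finite type. The class $\PP_{\le0}$ consists of the complexes for which Deligne's upper bound on weights holds after every representable pullback.

\begin{prop}\label{criterion}
For $K\in\D(\Xf)$ the following are equivalent.
\begin{enumerate}
\item $K\in\PP_{\le0}$.
\item $\Gamma_c(\Yf,f^*K)$ has weights $\le0$ for every representable $f\colon\Yf\to\Xf$.
\item $\Gamma_c(\B G_x,\iota_x^*K)$ has weights $\le0$ for every point $x$.
\end{enumerate}
Dually, $K\in\II_{\ge0}$ if and only if $\Gamma(\B G_x,\iota_x^!K)$ has weights $\ge0$ for every $x$.
\end{prop}
\begin{proof}
Assume 1. By Lemma \ref{formal} and adjunction, $\Gamma_c(\Yf,f^*K)$ has no non-zero map to a bounded complex of weights $\ge1$. Its truncations $\tau_{\ge n}$ are bounded, hence split. So its cohomology in degree $n$ has no non-zero quotient of weights $\ge n+1$, which is 2. Clearly 2 implies 3.

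Assume 3 and let $T\in\D_{\ge1}$. Put $K'=K\otimes\DD T$. As $\Hom(K,T)=\Hom(\Gamma_c(\Xf,K'),\Q)$, it suffices to show that $\Gamma_c(\Xf,K')$ has weights $\le-1$. The object $\iota_x^*\DD T$ is an iterated extension of constant objects of weights $\le-1$. By the projection formula, $\Gamma_c(\B G_x,\iota_x^*K')$ has weights $\le-1$ for all $x$.

By localisation it is enough to bound $\Gamma_c(\Uf,K')$ for an elementary stratum $\Uf$. This complex is a summand of $\Gamma_c(Z,p_!b^*K')$, where $p\colon\B_ZG\to Z$ is the projection. We have just bounded the stalks of $p_!b^*K'$. Each cohomology group of $\Gamma_c(Z,p_!b^*K')$ depends only on a bounded truncation $\tau_{\ge n}p_!b^*K'$, so (W2) and (W1) finish the proof.
\end{proof}

\subsection{The heart}\label{secHeart}
\subsubsection{Projective and injective objects}
Call an object \emph{projective} if it lies in the heart of $\ww_!$, and \emph{injective} if it lies in the heart of $\ww_*$. By Lemma \ref{formal} such objects are pure of weight $0$. Both properties are preserved by smooth representable pullbacks and by proper representable pushforwards. The next lemma is formal; compare with Wildeshaus' study of glued hearts \cite{Wil}.

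\begin{lem}\label{cover}
Let $S$ be a simple Hodge module of weight $w$ on $\Xf$.
\begin{enumerate}
\item Up to isomorphism there is a unique indecomposable projective object $N(S)$ with a map to $S[-w]$ that is non-zero on $\Hp^w$. Every indecomposable projective object is of this form.
\item If $j$ is an open immersion and $j^*S\ne0$, then $j^*N(S)\simeq N(j^*S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a $\ww_!$-decomposition $K_-\to S[-w]\to K_+$. Then $K_-$ has weights $\ge0$, so it is projective. The map $S\to\Hp^w(K_+)$ vanishes for weight reasons, so some indecomposable summand of $K_-$ has the required property.

Let $P$ and $P'$ be two such objects. The fibres of their maps to $S[-w]$ are pure of weight $0$, so each of these maps factors through the other. The resulting endomorphisms of $P$ and $P'$ commute with non-zero maps to $S[-w]$. They are therefore not nilpotent, so they are invertible and $P\simeq P'$. For the last claim of 1, take for $S$ a simple quotient of the top perverse cohomology object.

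Let $P=N(S)$ and let $i$ be the closed complement of $j$. Since $\Hom(P,i_*i^!P[1])=0$, the map $\End(P)\to\End(j^*P)$ is onto. So $\End(j^*P)$ is local, and 2 follows from 1.
\end{proof}

\begin{constr}\label{action}
Let $\Uf$ be elementary, and let $\rho\colon I^\circ\to\Uf$ be the fibrewise neutral component of its inertia stack. It is smooth over $\Uf$, as its pullback to $Z$ is $G$. The lisse object $\mathbb H=\Hs^{-1}(\rho_\sharp\Q)$ has stalks $\HH_1(G_x)$. Its quotient
\[\VV=\mathbb H/W_{-2}\mathbb H\]
is a variation of weight $-1$ with stalks $\HH_1(A_x)$. We write $2g$ for its rank.

The tautological automorphism of $\rho$ induces an automorphism of the functor $\rho^*$, hence a natural map $\rho_\sharp\Q\otimes K\to K$. This gives natural maps
\[\mathbb H\otimes\Hs^n(K)\to\Hs^{n-1}(K),\]
which on stalks are the action of $\HH_1(G_x)$.
\end{constr}

\begin{lem}\label{generic}
Let $\LL$ be an irreducible variation of weight $w$ on an elementary stack $\Uf$, and put $N(\LL):=N(\LL[\dim\Uf])$. Then $N(\LL)$ is lisse and injective. The algebra $\HH_*(G_x)$ acts on its stalk at $x$ through $\HH_*(A_x)$, and the action induces isomorphisms
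\[\Lambda^k\VV\otimes\LL\simeq\Hs^{w-k}(N(\LL))\qquad\text{for all }k.\]
Every lisse projective object on $\Uf$ is a finite sum of objects of this form.
\end{lem}
\begin{proof}
The object $T=q_\sharp q^*\LL[-w]$ is lisse. It is projective and injective, because $q$ is proper and its source has affine stabilisers. Its stalk cohomology at $x$ is $\HH_*(q^{-1}(x))\otimes\LL_x$, and $q^{-1}(x)$ is a disjoint union of copies of $A_x$. So the action factors as claimed, and it gives isomorphisms
\[\Lambda^k\VV\otimes\Hs^w(T)\simeq\Hs^{w-k}(T).\]
By naturality the same holds for every summand of $T$.

The map $\End(T)\to\End(\Hs^w(T))$ is onto because $\Hom(T,\tau_{<w}T[1])=0$. By the displayed formula its kernel acts trivially on all cohomology, so the kernel is nilpotent and idempotents lift. Now $\LL$ is a summand of $\Hs^w(T)=b_*b^*\LL$. Hence $T$ has a summand with $\Hs^w=\LL$. That summand is indecomposable by the displayed formula, so it is $N(\LL)$.

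The last claim follows from Lemma \ref{cover}, since the top cohomology of a non-zero lisse object has an irreducible lisse quotient.
\end{proof}

\subsubsection{Spreading out the abelian part of a stabiliser}
An algebraic group $H$ is \emph{anti-affine} if $\mathcal O(H)=\C$. Such a group is connected and commutative. Every algebraic group $G$ has a normal anti-affine subgroup $G_{\mathrm{ant}}$ with $G/G_{\mathrm{ant}}=\Spec\mathcal O(G)$; see \cite{Bri}.

\begin{lem}\label{anti}
Let $\xi$ be a line bundle on an anti-affine group $H$ with $c_1(\xi)=0$ in $\HH^2(H)$. Then $\dim\HH^0(H,\xi)\le1$.
\end{lem}
\begin{proof}
The group $H$ is a torsor over an abelian variety $A$ under a product of copies of $\Gm$ and $\mathbb G_a$. So $\xi$ is the pullback of a line bundle $\xi_0$ on $A$. As $\HH^2(A)\to\HH^2(H)$ is injective, $\xi_0\in\mathrm{Pic}^0(A)$. By the Barsotti--Weil formula \cite[VII.16]{Ser}, the complement $\tilde H$ of the zero section of $\xi$ is then a commutative group, an extension of $H$ by $\Gm$.

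The cokernel of $\Gm\to\Spec\mathcal O(\tilde H)$ is an affine quotient of $H$, hence is trivial. Therefore $\mathcal O(\tilde H)$ embeds equivariantly in $\mathcal O(\Gm)$, and its weight spaces have dimension at most $1$. One of these weight spaces is $\HH^0(H,\xi)$.
\end{proof}

\begin{prop}\label{key}
Let $x$ be a point of a normal stack $\Xf$. After replacing $\Xf$ by a representable \'etale neighbourhood of $x$, there is a morphism $\eta\colon\Q\to C$ in $\D(\Xf)$ such that
\begin{enumerate}
\item the cone of $\eta$ has weights $\le0$;
\item the morphism $\rat(\iota_x^*\eta)$ factors through the unit $\Q\to a_*\Q$ on $\B G_x$.
\end{enumerate}
\end{prop}
Passing to such a neighbourhood does not change $G_x$.
\begin{proof}
Write $G=G_x$, $A=A_x$ and $g=\dim A$.

\emph{Step 1: an atlas.} Choose a smooth morphism $\pi\colon X\to\Xf$, with $X$ a connected affine scheme of positive dimension, and a point $x_0\in X$ over $x$. The connected components of the fibres of a smooth finitely presented morphism are parametrised by an \'etale algebraic space over the base, compatibly with base change \cite[Th\'eor\`eme 2.5.2]{Rom}. By descent, $\pi$ is thus a smooth surjection with connected fibres followed by a representable \'etale morphism. Replacing $\Xf$, we may assume that $\pi$ is surjective with connected fibres $X_y$.

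Let $\beta\colon X'\to X$ be a resolution of singularities of the blow-up of $x_0$. Put $\pi'=\pi\beta$, and choose a prime divisor $E\subset\beta^{-1}(x_0)$ of $X'$. Then
\[R=X\times_\Xf X'\]
is a smooth connected quasi-separated algebraic space. It contains the prime divisor $\Delta=X_x\times E$, on which $G$ acts freely.

The stalk of $\pi_\sharp\Q$ at $y$ computes $\HH_*(X_y)$. So $\pi_\sharp\Q$ lies in degrees $\le0$, with $\Hs^0=\Q$. It follows that $\pi_*\Q=\sHom(\pi_\sharp\Q,\Q)$ has $\Hs^0=\Q$. As $X$ is normal, the proper map $\beta$ has connected fibres. Hence $\Hs^0(\pi'_*\Q)=\Q$ as well.

\emph{Step 2: line bundles on $R$.} For a line bundle $\xi$ on $R$, let $\theta_\xi\in\HH^2(G)$ be the pullback of $c_1(\xi)$ along an orbit map $G\to\Delta$. It does not depend on the orbit map, since $\Delta$ is connected. It is a Hodge class in $W_2\HH^2(G)=\Lambda^2\HH^1(A)$. Let $V'\subset\HH^1(A)$ be the span of the contractions of all the $\theta_\xi$ with all elements of $\HH_1(G)$. We claim that $V'=\HH^1(A)$.

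Suppose not. As $V'$ is a Hodge substructure, it vanishes on some non-zero abelian subvariety of $A$. The preimage of that subvariety in $G$ is not affine, so it contains a non-trivial anti-affine subgroup $H$. Each $\theta_\xi$ lies in $\Lambda^2V'$, hence vanishes on $H$.

Choose an \'etale map $W\to R$ from an irreducible variety, and a prime divisor $\Delta_W\subset W$ dominating $\Delta$. Restrict the valuation of $\Delta_W$ from $\C(W)$ to $\C(R)$. This field extension is finite, hence so is the extension of residue fields. Thus the restrictions $f|_\Delta$ of the functions $f\in\C(R)$ without pole along $\Delta$ form a field of transcendence degree $\dim\Delta$. The $H$-invariant rational functions on $\Delta$ have smaller transcendence degree. So some $f|_\Delta$ is not $H$-invariant.

Let $\xi$ be the line bundle of the divisor of poles of $f$. Its sections $1$ and $f$ are linearly independent on a general $H$-orbit in $\Delta$. This contradicts Lemma \ref{anti} and proves the claim. We fix $\xi_1,\dots,\xi_r$ whose contractions span $\HH^1(A)$.

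\emph{Step 3: a two-term complex.} Adjunction and base change give
\[\Hom_{\D(R)}(\Q,\Q(1)[2])=\Hom_{\D(\Xf)}(\pi_\sharp\Q(-1)[-2],\pi'_*\Q).\]
Applying $\Hs^1$ to the morphisms given by $c_1(\xi_1),\dots,c_1(\xi_r)$, we obtain
\[F:=\Hs^{-1}(\pi_\sharp\Q)(-1)^{\oplus r}\longrightarrow\Hs^1(\pi'_*\Q).\]
Let $C_1$ be the fibre product of $\tau_{\le1}\pi'_*\Q$ and $F[-1]$ over $\Hs^1(\pi'_*\Q)[-1]$. It sits in a triangle $\Q\to C_1\to F[-1]$. As $\pi_\sharp\Q$ has weights $\le0$, the stalks of $F$ have weights $\le1$. Thus $F[-1]\in\D_{\le0}$ by (W2).

A point $x'\in E$ gives a restriction map $\iota_x^*\pi'_*\Q\to u_*\Q$. We get a map $\iota_x^*C_1\to u_*\Q$ which is the identity on $\Hs^0$. We claim that the image of the induced map $F_x\to\HH^1(G)$ contains $\HH^1(A)$.

For $\xi$ among the $\xi_i$, consider the composite $\iota_x^*\pi_\sharp\Q(-1)[-2]\to u_*\Q$. On stalks it gives maps
\[\phi\colon\HH_n(X_x)\to\HH^{2-n}(G)\]
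commuting with the action of $\HH_*(G)$. By construction, for $n=2$ this is evaluation of the restriction of $c_1(\xi)$ to $X_x\times\{x'\}$. Let $o\in\HH_0(X_x)$ be the class of a point. For $\gamma,\gamma'\in\HH_1(G)$ we find, up to signs independent of $\gamma$ and $\gamma'$,
\[\langle\gamma',\phi(\gamma o)\rangle=\phi(\gamma'\gamma o)=\theta_\xi(\gamma',\gamma).\]
So $\pm\phi(\gamma o)$ is the contraction of $\theta_\xi$ with $\gamma$, and the claim follows from Step 2.

\emph{Step 4: conclusion.} Let $\eta\colon\Q\to C:=C_1^{\otimes2g}$ be the tensor power of $\Q\to C_1$. Its cone is an iterated extension of tensor powers of $F[-1]$, which gives 1.

For 2 we work with $\Q$-sheaves on $\B G$. Let $K$ be a complex in degrees $\ge0$ with $\Hs^0(K)=\Q$, and let $v$ be a section of the constant sheaf $\Hs^1(K)$. Write $K\langle v\rangle$ for the pullback of $\tau_{\le1}K$ along $v\colon\Q[-1]\to\Hs^1(K)[-1]$. There are maps $\Q\to K\langle v\rangle\to K$. A map $K\to K'$ which is the identity on $\Hs^0$ and sends $v$ to $v'$ induces an isomorphism $K\langle v\rangle\simeq K'\langle v'\rangle$ under $\Q$.

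Choose a basis $v_1,\dots,v_{2g}$ of $\HH^1(A)$ and lifts $f_k\in F_x$. We obtain isomorphisms under $\Q$
\[(a_*\Q)\langle v_k\rangle\simeq(u_*\Q)\langle v_k\rangle\simeq(\iota_x^*C_1)\langle f_k\rangle.\]
The multiplication map $\bigotimes_k(a_*\Q)\langle v_k\rangle\to a_*\Q$ is an isomorphism, because $\HH^*(A)$ is the exterior algebra on the $v_k$. This yields a map $a_*\Q\to\iota_x^*C$ under $\Q$.
\end{proof}

\subsubsection{Ng\^o strings}
Let $P$ be projective and let $\eta$ be as in Proposition \ref{key}. By Lemma \ref{formal} the object $\operatorname{fib}(\eta)\otimes P$ lies in $\PP_{\le-1}$, so its map to $P\in\D_{\ge0}$ vanishes. Hence $\eta\otimes P$ has a retraction
\begin{equation}\label{retr}
C\otimes P\to P.
\end{equation}
The next two propositions are consequences of this.

\begin{prop}\label{projinj}
On a normal stack, every projective object is injective.
\end{prop}
\begin{proof}
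Let $P$ be projective, let $x$ be a point, and put $K=\iota_x^!P\in\D_{\ge0}$. By Proposition \ref{criterion} we must show that $\HH^n(\B G_x,K)$ has weights $\ge n$. We may pass to an \'etale neighbourhood on which \eqref{retr} exists. The composite
\[\iota_x^*C\otimes K\to\iota_x^!(C\otimes P)\to K\]
is a retraction of $\iota_x^*\eta\otimes K$. By Proposition \ref{key}, the unit $K\to a_*\Q\otimes K=a_*a^*K$ therefore has a retraction after applying $\rat$. So the morphism of mixed Hodge structures
\[\HH^n(\B G_x,K)\to\HH^n(\B L_x,a^*K)\]
is injective. Its target has weights $\ge n$ by (W3).
\end{proof}

\begin{prop}\label{support}
Let $\Xf$ be normal and irreducible, and let $S$ be a simple Hodge module with support $\Xf$. Then every simple subquotient of every $\Hp^n(N(S))$ has support $\Xf$.
\end{prop}
\begin{proof}
Put $P=N(S)$, and suppose that some simple subquotient has support $i\colon\Zf\hookrightarrow\Xf$ with $\Zf\ne\Xf$. Take a $\ww_!$-decomposition $Q\to i^!P\to T$. The object $Q$ is projective, since $i^!P\in\D_{\ge0}$. By Lemma \ref{cover} we may remove from $\Xf$ a nowhere dense closed subset of $\Zf$. So we may assume that $\Zf$ is elementary and that $Q$, $T$, $i^!P$ and $i^*P$ are lisse. Let
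\[M=\bigoplus_n\operatorname{im}\big(\Hs^n(i^!P)\to\Hs^n(i^*P)\big).\]
On an atlas, $P$ is a sum of shifted simple Hodge modules, one of which is supported over $\Zf$. Hence $M\ne0$. The stalks of $\Hs^n(i^*P)$ have weights $\le n$, while those of $\Hs^n(T)$ have weights $\ge n+1$. So $\Hs^*(Q)\to M$ is onto.

Fix a point $x$ of $\Zf$. By Lemma \ref{generic} applied to $Q$, the algebra $\HH_*(G_x)$ acts on $M_x$ through $\HH_*(A_x)$. We claim that $M_x$ is a free $\HH_*(A_x)$-module. This can be checked on an \'etale neighbourhood of $x$. There \eqref{retr} induces retractions
\[i^*C\otimes i^!P\to i^!P\qquad\text{and}\qquad i^*C\otimes i^*P\to i^*P\]
compatible with $i^!P\to i^*P$. Pull them back to $\B G_x$, compose with $a_*\Q\to\rat(\iota_x^*C)$, and take stalk cohomology. This exhibits $M_x$ as a retract of the $\HH_*(A_x)$-module $\HH^*(A_x)\otimes M_x$. Now $\HH^*(A_x)$ is free of rank one, and over a Hopf algebra the tensor product of a free module with any module is free. So $M_x$ is projective over an exterior algebra, hence free.

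In particular $\Lambda^{2g}\VV$ acts non-trivially on $M$, where $\VV$ and $g$ are those of $\Zf$. By Lemma \ref{generic}, some summand $N(\LL)$ of $Q$ therefore gives a map
\[\Lambda\VV\otimes\LL=\Hs^*(N(\LL))\to\Hs^*(i^*P)\]
that is non-zero on $\Lambda^{2g}\VV\otimes\LL$. This variation is irreducible, so the map is injective on it. Every non-zero submodule of a free module over an exterior algebra meets the socle. Hence the whole map is injective.

Thus the composite $i_*N(\LL)\to P\to i_*i^*P$ is injective on perverse cohomology, and so is its first arrow. The cone of that arrow is then pure of weight $0$. As $i_*N(\LL)$ is an injective object, it splits off from $P$. This is absurd, since $P$ is indecomposable and is not supported on $\Zf$.
\end{proof}

\begin{thm}\label{strings}
Let $\Xf$ be a stack of finite type. The weight structures $\ww_!$ and $\ww_*$ have the same heart. The assignment $S\mapsto N(S)$ is a bijection between isomorphism classes of simple Hodge modules and of indecomposable objects of this heart.

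Let $S=\IC_\Zf(\LL)$ be simple of weight $w$, with $\LL$ a variation on a dense elementary open substack $\Uf$ of the support $\Zf$. Let $\VV$ be the variation on $\Uf$ of Construction \ref{action}. Then
\[\Hp^{w-k}(N(S))\simeq\IC_\Zf(\LL\otimes\Lambda^k\VV)\qquad\text{for all }k\in\Z,\]
where $\Lambda^k\VV=0$ for $k<0$.
\end{thm}
\begin{proof}
Let $\tilde\Zf$ be the normalisation of $\Zf$, let $\nu\colon\tilde\Zf\to\Xf$ be the induced finite morphism, and put $P=N(\IC_{\tilde\Zf}(\LL))$. By Lemma \ref{cover}, $P|_\Uf=N(\LL)$. By Proposition \ref{support}, each $\Hp^n(P)$ is the intermediate extension of its restriction to $\Uf$. Lemma \ref{generic} then gives $\Hp^{w-k}(P)=\IC_{\tilde\Zf}(\LL\otimes\Lambda^k\VV)$.

The functor $\nu_*$ is perverse t-exact and commutes with intermediate extensions. So $\nu_*P$ has the perverse cohomology displayed in the statement. It is indecomposable, because its restriction to $\Uf$ is indecomposable and no non-zero summand can vanish on $\Uf$. It is projective with top cohomology $S$, so it is $N(S)$. In particular $N(S)$ determines $S$, and Lemma \ref{cover} gives the bijection for the heart of $\ww_!$.

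By Proposition \ref{projinj} the object $P$ is injective, hence so is $N(S)=\nu_*P$. Thus all projective objects on $\Xf$ are injective. The converse follows by duality.
\end{proof}

\begin{cor}\label{decomp}
Let $f\colon\Yf\to\Xf$ be proper and representable. Let $K$ be a finite sum of Ng\^o strings on $\Yf$, for example any pure object of weight $0$ if $\Yf$ has affine stabilisers. Then $f_*K$ is a finite sum of Ng\^o strings, which are unique up to isomorphism and order.
\end{cor}
\begin{proof}
The functor $f_*=f_!$ preserves the heart by Theorem \ref{main}.
\end{proof}

\subsection{Bounded weight structures}\label{secBounded}
\subsubsection{Existence}
We first record the vanishing behind Morel's weight truncations \cite[Section 3]{Mor}. If $M$ and $M'$ are pure Hodge modules of weights $w<w'$, then
\begin{equation}\label{morel}
\Hom(M,M'[n])=0\qquad\text{for all }n\in\Z.
\end{equation}
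On an algebraic space this follows from the t-structure for $n<0$ and from (W3) for $n\ge0$. On a stack, the mapping spectrum is the limit of the mapping spectra on the \v Cech nerve of an atlas, and these are all zero.

\begin{thm}\label{bounded}
Let $\Xf$ be a stack of finite type and let $c\in\Z$. Let $\mathcal B_c$ consist of the finite sums of objects $N$ and $\tp_{\le c}N$, with $N$ in the common heart of $\ww_!$ and $\ww_*$. Then the retracts of objects of $\mathcal B_c$ form the heart of a bounded weight structure $\ww_c$ on $\D(\Xf)$.

Its non-positive and non-negative parts are contained in $\D_{\le0}$ and $\D_{\ge0}$. In particular pullback to an atlas preserves both parts, and $\ww_c$ is Tubach's weight structure if $\Xf$ has affine stabilisers.
\end{thm}
\begin{proof}
The objects of $\mathcal B_c$ are pure of weight $0$, so it suffices to check the two hypotheses of (B2).

Let $n\ge1$. For $K$ and $K'$ pure of weight $0$, the group $\Hom(K,K'[n])$ vanishes if $K$ is projective or if $K'$ is injective. The remaining case is that of two truncations, for which we use the exact sequence
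\[\Hom(\tp_{\le c}N,\tp_{>c}N'[n-1])\to\Hom(\tp_{\le c}N,\tp_{\le c}N'[n])\to\Hom(\tp_{\le c}N,N'[n]).\]
The last term vanishes because $N'$ is injective. The first vanishes by \eqref{morel}, because the perverse cohomology objects of $\tp_{\le c}N$ have weights $\le c$ and those of $\tp_{>c}N'$ have weights $>c$.

Let $\mathcal T$ be the thick subcategory generated by $\mathcal B_c$. It contains the objects $\tp_{>c}N$ as well. We show that it contains every simple Hodge module $S$, say of weight $w$.

If $w>c$, then $\tp_{>c}N(S)$ has top cohomology $S$, and its other cohomology objects have weights in $(c,w)$. So $S\in\mathcal T$ by ascending induction on $w$.

If $w\le c$, put $N=\DD N(\DD S)$, which lies in the common heart. Then $\tp_{\le c}N$ has bottom cohomology $S$, and its other cohomology objects have weights in $(w,c]$. So $S\in\mathcal T$ by descending induction on $w$.
\end{proof}

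\subsubsection{Optimality}
The functor $(1)[2]$ carries $\ww_c$ to $\ww_{c-2}$, whereas it preserves $\ww_!$ and $\ww_*$. Outside Tubach's setting, no weight structure can be both bounded and invariant.

\begin{thm}\label{sharp}
For a stack $\Xf$ of finite type the following are equivalent.
\begin{enumerate}
\item The stabilisers of $\Xf$ are affine.
\item $\ww_!=\ww_*$, that is, $(\D_{\le0},\D_{\ge0})$ is a weight structure.
\item The weight structure $\ww_!$ is bounded.
\item Some bounded weight structure on $\D(\Xf)$ is invariant under $(1)[2]$.
\end{enumerate}
\end{thm}
\begin{proof}
That 1 implies 2 is (W3). Clearly 2 implies 3 and 3 implies 4. Assume 4. For any object $K$, orthogonality gives an integer $n_0$ such that $\Hom(K,K(m)[2m+n])=0$ for all $n\ge n_0$ and all $m$. In particular
\[\Hom(K,K(m)[4m-1])=0\qquad\text{for }m\gg0.\]

Suppose that $A_x\ne0$ for some point $x$, and take $K=(\iota_x)_!\Q$. The morphism $\iota_x$ is a finite \'etale morphism followed by the immersion of the residual gerbe, so $(\iota_x)_!$ is faithful. The group above therefore contains $\Hom_{\D(\B G_x)}(\Q,\Q(m)[4m-1])$. The latter contains the group of extensions of mixed Hodge structures
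\[\Ext^1(\Q,H),\qquad H:=\HH^{4m-2}(\B G_x)(m).\]

The connecting map of the triangle $\Q\to\tau_{\le1}u_*\Q\to\HH^1(G_x)[-1]$ is an injection of mixed Hodge structures $\HH^1(G_x)\to\HH^2(\B G_x)$. As $\HH^*(\B G_x)$ is a polynomial algebra, for $m\ge1$ the structure $H$ contains
\[H'=\big(\mathrm{Sym}^{2m-1}\HH^1(A_x)\big)(m),\]
which is non-zero and pure of weight $-1$. The group $\Ext^1(\Q,H')=H'_\C/(F^0H'_\C+H'_\Q)$ is uncountable. The kernel of its map to $\Ext^1(\Q,H)$ is a quotient of the countable group $\Hom(\Q,H/H')$. So $\Ext^1(\Q,H)\ne0$ for all $m\ge1$, a contradiction.
\end{proof}

The category $\D(\Xf)$ is also defined for higher Artin stacks in \cite{Tub}, and weights can again be read on an atlas. Theorem \ref{main} does not extend to them.

\begin{prop}\label{higher}
On the $2$-stack $\Xf=\B^2\Gm$, no weight structure on $\D(\Xf)$ has non-positive part $\D_{\le0}$, and none has non-negative part $\D_{\ge0}$.
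\end{prop}
\begin{proof}
The \v Cech nerve of $\Spec\C\to\Xf$ has terms $\B\Gm^n$. So objects of the standard heart are constant, and the descent spectral sequence gives $\Gamma(\Xf,\Q)=\Q\oplus\Q(-1)[-3]$. Every object of $\D(\Xf)$ is dualisable, and taking duals reverses weights. It thus suffices to prove the first claim.

Such a weight structure would give a triangle $T\to\Q\to K$ with $T\in\D_{\le-1}$ and $\Hom(\D_{\le-1},K)=0$. Then $K$ is non-zero of weights $\le0$. Its top cohomology object $H=\Hs^n(K)$ is a mixed Hodge structure of weights $\le n$, and $\HH^{n+3}(\Xf,K)=H(-1)$. The bounded complex $\Gamma(\Xf,K)$ splits, so there is a non-zero map $H(-1)[-n-3]\to K$. Its source has weights $\le-1$, a contradiction.
\end{proof}

\subsubsection{Comparison with existing results}
The earlier weight structures on stacks that we know of all require affine stabilisers. Besides \cite{Tub}, they include those of Aranha and Chowdhury on motives \cite{AC} and of Landim on $K$-motives \cite{Lan}, both over quotient stacks. Over finite fields, Sun \cite{Sun} proved the decomposition theorem under the same hypothesis. For arbitrary stabilisers, Zheng \cite[Theorem 5.1]{Zhe} proved that pure \emph{perverse} sheaves are geometrically semisimple, and pointed out that the decomposition of pure complexes does not extend. In the Hodge setting, Corollary \ref{decomp} provides a replacement for that decomposition.

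Corollary \ref{decomp} also gives a form of Ng\^o's freeness theorem. Let $G$ be a smooth group scheme of finite type over a variety $X$, acting with affine stabilisers on a variety $Y$ that is proper over $X$. Apply the corollary to $[Y/G]\to\B_XG$, pull back to $X$, and split the resulting pure complexes there. This shows that the pushforward of $\IC_Y$ to $X$ is a sum of shifts of complexes
\[\bigoplus_k\IC_Z(\LL\otimes\Lambda^k\VV)[k].\]
For commutative polarisable $G$ this description goes back to \cite[Section 7]{Ngo}; see also \cite{dCRS}. Ancona and Fr\u{a}\c{t}il\u{a} \cite{AF} proved polarisability for quasi-projective commutative $G$ with connected fibres. The argument above assumes neither commutativity nor polarisability, and Theorem \ref{strings} also covers stacks whose stabilisers do not form a flat family.

\end{document}
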